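\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\SP}{\Sigma_2^p}

\title{The core and the exact complexity of the strong core for multiple partners matching under lexicographic preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study matching markets where agents may have several partners and compare sets of partners lexicographically. Bir\'o and Cs\'aji proved that it is NP-hard to decide whether the strong core of such a market is non-empty. We determine the complexity of this problem for all bounds on the capacities and on the length of the preference lists. In many-to-many markets with lists of length at most five, it is $\SP$-complete for capacities at most three and NP-complete for capacities at most two. With lists of length at most four the strong core is never empty. For the stable fixtures problem the same two completeness results hold with lists of length at most three, which is also best possible. We classify the problem of checking the strong core property in the same way. Finally, we answer an open question of Bir\'o and Cs\'aji: the (weak) core of a many-to-many market is always non-empty, and a matching in it can be found in polynomial time.
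\end{abstract}

\section{Introduction}

In the many-to-many markets of Roth \cite{Roth} the agents on both sides may enter several bilateral contracts. A pairwise stable outcome of such a market may still be abandoned by a larger group of agents, so it is natural to ask for an outcome in the \emph{core}, where no group can make all of its members better off by trading among themselves, or in the \emph{strong core}, where no group can help one of its members without hurting another.

These notions depend on how the agents compare sets of partners. Bir\'o and Cs\'aji \cite{BC} studied them under lexicographic preferences, which are determined by the rankings of the individual partners. They proved that non-emptiness of the strong core is NP-hard to decide, whereas the definition only places the problem in $\SP$, on the second level of the polynomial hierarchy. Which of the two bounds is the true one? And can the core itself be empty? We answer both questions.

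\subsection{Related literature}

Pairwise stable matchings always exist in two-sided markets and can be computed efficiently \cite{GS,BB}. For the one-sided stable fixtures problem, Irving and Scott \cite{IS} gave an efficient algorithm that finds one or reports that there is none. Blair \cite{Blair} and Sotomayor \cite{Sot} showed that pairwise stability and the core diverge in many-to-many markets, and Konishi and \"Unver \cite{KU} gave a market with responsive preferences and empty core.

The closest work is \cite{BC}. It contains a lexicographic many-to-many instance with empty strong core, the NP-hardness of deciding non-emptiness with capacities at most two, and the co-NP-completeness of checking the strong core property. In the arXiv version, to which we refer throughout, both reductions use lists of unbounded length, and the second also uses unbounded capacities. Its final notes ask whether the core is always non-empty and how hard it is to find a core solution. We are not aware of later progress on these questions.

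Similar phenomena are known in other games. With transferable utility, checking core membership in multiple partners matching games is tractable for capacity two and co-NP-complete for capacity three \cite{BKPW}. Cs\'aji, Kir\'aly and M\'esz\'aros-Karkus \cite{CKM} found a threshold between players of size two and three in the NTU partitioned matching game. Woeginger \cite{Woe} proved that non-emptiness of the core is $\SP$-complete for additive hedonic games. The preferences in these models differ from ours, and we do not use these results.

\subsection{Our contribution}

Our main result is the following classification.

\begin{Th}\label{main}
Consider the instances with lexicographic preferences in which all capacities are at most $\kappa$ and all lists have length at most $\Delta$, where $\kappa$ and $\Delta$ are fixed positive integers or infinite.
\begin{enumerate}
\item[(a)] For the many-to-many problem, if $\kappa=1$ or $\Delta\le4$, then the strong core is non-empty and a member can be found in polynomial time. If $\Delta\ge5$, then deciding its non-emptiness is NP-complete for $\kappa=2$ and $\SP$-complete for $\kappa\ge3$.
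\item[(b)] For the fixtures problem, deciding the non-emptiness of the strong core takes polynomial time if $\kappa=1$ or $\Delta\le2$. If $\Delta\ge3$, then it is NP-complete for $\kappa=2$ and $\SP$-complete for $\kappa\ge3$.
\item[(c)] For both problems, checking whether a given matching is in the strong core takes polynomial time if $\kappa\le2$ or $\Delta\le2$, and is co-NP-complete otherwise.
\end{enumerate}
\end{Th}

In particular, unless the polynomial hierarchy collapses, the general problem has no polynomial reduction to satisfiability or to integer programming. In Section \ref{sec:empty} we use instances with empty strong core to force agents to be saturated. Section \ref{sec:hard} derives all hardness results from one construction. Section \ref{sec:easy} contains the algorithms and completes the proof of Theorem \ref{main}. There we also prove that every many-to-many instance has a core solution, which can be found in polynomial time (Theorem \ref{core}).

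We take three ingredients from \cite{BC}: the instance of Lemma \ref{obstacle}, the idea of attaching such an instance through an auxiliary agent, and the four-agent gadget that simulates a tie. Our core algorithm, like the near-feasible algorithm of \cite{BC}, builds on Gale's Top Trading Cycle method \cite{SS}.

\section{Preliminaries}

An instance of the \emph{stable fixtures problem} consists of a simple graph $G=(N,E)$ on the agents, a positive integer capacity $k(v)$ for every agent $v$, and a strict order $>_v$ on the neighbours of $v$, called her list. If $G$ is bipartite, we speak of the \emph{many-to-many problem}. For $M\subseteq E$ let $M(v)$ be the set of partners of $v$ in $M$. The set $M$ is a \emph{matching} if $|M(v)|\le k(v)$ for all $v$. It \emph{covers} $v$ if $M(v)\neq\emptyset$ and \emph{saturates} $v$ if $|M(v)|=k(v)$. An edge outside $M$ is a \emph{blocking pair} if each of its ends is unsaturated or prefers the other end to one of her partners. A matching with no blocking pair is \emph{stable}.

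Preferences over sets are \emph{lexicographic}: $X\succ_v Y$ if $X\ne Y$ and the agent whom $v$ likes best in $X\triangle Y$ belongs to $X$. Adding or removing common elements does not change the comparison. If $X\succeq_v Y\neq\emptyset$, then the best element of $X$ is at least as good as the best element of $Y$.

It is convenient to describe a blocking coalition by the matching that it forms. A matching $F$ is a \emph{deviation} from $M$ if $F\not\subseteq M$ and $F(v)\succeq_v M(v)$ for every agent $v$ covered by $F$. The ends of an edge of $F\setminus M$ are then strictly better off. A non-empty matching $F$ is a \emph{strict deviation} if $F(v)\succ_v M(v)$ for every agent covered by $F$. The matching $M$ is in the \emph{strong core} if it has no deviation, and in the \emph{core} if it has no strict deviation. These are the notions of \cite{BC}. Checking the strong core property is clearly in co-NP, and so deciding non-emptiness is in $\SP$.

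The following lemma describes how a stable matching can fail to be in the strong core.

\begin{Lem}\label{cycle}
Let $F$ be a deviation from a stable matching $M$. Then $F\setminus M$ contains a cycle $v_1\dots v_m$, $m\ge3$, such that every $v_i$ is saturated in $M$, prefers all agents of $M(v_i)$ to $v_{i-1}$, and likes $v_{i+1}$ best in $F(v_i)\triangle M(v_i)$. In particular, $k(v_i)\ge2$ and the list of $v_i$ has length at least $k(v_i)+2$.
\end{Lem}

\begin{proof}
Let $S$ be the set of agents covered by $F\setminus M$. For $v\in S$ let $f(v)$ be her best agent in $F(v)\triangle M(v)$. Then $f(v)\in F(v)\setminus M(v)$, so $f(v)\in S$. If $v$ is saturated in $M$, then $M(v)\setminus F(v)$ is non-empty, so she prefers $f(v)$ to one of her partners in $M$. As $vf(v)$ is not a blocking pair, $w=f(v)$ must be saturated and prefer all agents of $M(w)$ to $v$. Since $w$ prefers $f(w)$ to some agent of $M(w)$, we have $f(w)\ne v$. Thus any cycle of the map $f\colon S\to S$ is as required.
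\end{proof}

\section{Emptiness of the strong core}\label{sec:empty}

An \emph{obstacle} is an instance with a distinguished agent $o$ of capacity one such that the strong core is empty, but becomes non-empty when $o$ is deleted. A triangle with unit capacities and cyclic preferences is an obstacle, with any agent as $o$.

For a bipartite obstacle we use the example of \cite[Theorem 3.1]{BC}, in different notation. For $i\in\mathbb Z_4$ it has an agent $a_i$ of capacity two and agents $u_i,p_i$ of capacity one, with the following lists.
\begin{center}
\begin{tabular}{rl}
$a_i:$ & $u_{i+2}>a_{i+1}>u_i>p_i>a_{i-1}$\\
$u_i:$ & $a_i>a_{i+2}$\\
$p_i:$ & $a_i$
\end{tabular}
\end{center}

\begin{Lem}\label{obstacle}
This instance is an obstacle with $o=p_0$.
\end{Lem}

\begin{proof}
Emptiness is due to \cite{BC}; we include a proof for completeness. Suppose that $M$ is in the strong core, and let $Q$ be the cycle $a_0a_1a_2a_3$. If $Q\subseteq M$, then $\{a_0u_2\}$ is a deviation. Hence $M$ is a forest.

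There is no blocking pair $a_iq$ where $q$ has capacity one and lies outside the component of $a_i$ in $M$. Otherwise delete the edge of $q$, if any, delete the worst edge of $a_i$ if she is saturated, and add $a_iq$. The abandoned partners lie outside the new component of $a_i$, so this component is a deviation.

Suppose that $a_ia_{i-1}\in M$. If $a_ip_i\in M$, then $\{a_iu_i\}$ is a deviation. If not, then $a_ip_i$ is a blocking pair of the excluded kind. So $M\cap Q=\emptyset$, and the component of each $a_i$ is a star centred at $a_i$. Now $a_iu_i\in M$ for every $i$, since otherwise it is a blocking pair of the excluded kind. Therefore $u_i$ is the best partner of $a_i$, and $Q$ is a deviation, a contradiction.

After deleting $p_0$, take $M_0=\{a_iu_i:i\in\mathbb Z_4\}\cup\{a_3a_0,a_1p_1,a_2p_2\}$. Every $u_i$ has her first choice. For $i=1,2,3$, agent $a_i$ has two partners better than $a_{i-1}$, and $a_3$ has two partners better than $p_3$. So $M_0$ is stable. The only cycle of agents of capacity two is $Q$, which meets $M_0$. By Lemma \ref{cycle}, $M_0$ is in the strong core.
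\end{proof}

Let $I$ be an instance and $R$ a set of its agents, and fix an obstacle. We define $I^R$ by adding, for every $r\in R$, a copy of the obstacle with distinguished agent $o_r$, and an agent $g_r$ of capacity one with list $r>o_r$. We put $g_r$ last in the list of $r$ and first in the list of $o_r$. If $I$ and the obstacle are bipartite, then so is $I^R$.

\begin{Lem}\label{guard}
The strong core of $I^R$ is non-empty if and only if the strong core of $I$ contains a matching that saturates every agent of $R$.
\end{Lem}

\begin{proof}
Let $M^+$ be in the strong core of $I^R$. It contains every edge $g_ro_r$, as otherwise there would be a deviation inside a copy of the obstacle. So the agents of $I$ are matched only among themselves, and the restriction $M$ of $M^+$ to $I$ is in the strong core of $I$. If some $r\in R$ were unsaturated, then $M\cup\{rg_r\}$ would be a deviation from $M^+$.

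Conversely, let $M$ be in the strong core of $I$ and saturate $R$. Form $M^+$ by adding the edges $g_ro_r$ and, in each copy of the obstacle, a strong core matching of the agents other than $o_r$. Suppose that $F$ is a deviation from $M^+$. Agent $o_r$ has her first choice, so $F$ has no edge at $o_r$ other than $g_ro_r$. It follows that $F\setminus M^+$ has no edge inside a copy of the obstacle.

If $rg_r\in F$, then the saturated agent $r$ has lost a partner better than $g_r$. So her best agent in $F(r)\triangle M(r)$ is not $g_r$, and $F(r)\setminus\{g_r\}\succ_r M(r)$. Hence, whether or not $F$ contains edges $rg_r$, its restriction to $I$ is a deviation from $M$, a contradiction.
\end{proof}

\section{Hardness results}\label{sec:hard}

\subsection{The common construction}

We first introduce an auxiliary problem. We are given a finite set of \emph{resources} and some disjoint non-empty \emph{groups} of resources. A resource in no group is \emph{free}. \emph{Expressions} are generated by the rule
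\[
\Phi\ ::=\ [\rho]\quad\big|\quad[\rho]\vee\Phi\quad\big|\quad\Phi\wedge\Phi ,
\]
where $\rho$ is a resource. Each occurrence of $[\rho]$ is a separate Boolean variable, called a \emph{port} of $\rho$. A \emph{test} is an expression of the form $\Phi_1\wedge\Phi_2$. A \emph{system} consists of resources, groups and a list of tests, such that in total each free resource has at most two ports and each other resource has at most one.

A \emph{choice} picks one resource from every group. The picked and the free resources are then \emph{available}. A test is \emph{solvable} if it can be made true by setting to true only a set $Z$ of ports that belong to pairwise different available resources. A choice is \emph{safe} if no test is solvable.

From a system we build an instance $I$ and a set $R$. Safe choices will correspond to strong core matchings, and solutions of tests to deviations.

\paragraph{Resources.} Every resource is an agent of capacity one. She ranks first her neighbours in the gadgets of the next paragraph, and then her ports. The order within these two classes is arbitrary.

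\paragraph{Groups.} For a group $\{\rho_1,\dots,\rho_m\}$ and $j=1,\dots,m-1$, we insert the tie gadget of \cite{BC} between $\rho_j$ and $\rho_{j+1}$. It has agents $w_j,w_j',h_j$ of capacity two and $d_j$ of capacity one.
\begin{center}
\begin{tabular}{rl|rl}
$w_j:$ & $h_j>d_j>\rho_j$ & $h_j:$ & $w_j>w_j'$\\
$w_j':$ & $h_j>d_j>\rho_{j+1}$ & $d_j:$ & $w_j'>w_j$
\end{tabular}
\end{center}

\paragraph{Tests.} To every expression we assign an acyclic digraph with a \emph{top} and a \emph{bottom} node.
\begin{itemize}
\item For $[\rho]$ it is a single node, the port, which is both top and bottom.
\item For $[\rho]\vee\Phi$ we add the port and an arc from it to the top of $\Phi$. The port is the new top, and the bottom is that of $\Phi$.
\item For $\Phi_1\wedge\Phi_2$ we take the two digraphs and add a \emph{fork}, with arcs to their two tops, and a \emph{join}, with arcs from their two bottoms. The fork is the new top and the join is the new bottom.
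\end{itemize}
In the digraph of a test, every node lies on a directed path from the top to the bottom. Every proper subexpression, and every port, has exactly one entering and one leaving arc.

The nodes of these digraphs become agents. Each arc is replaced by a \emph{link}, an agent of capacity two who is adjacent to the two ends of the arc. The capacity of a fork or join equals her degree, which is two for the top and bottom of a test and three otherwise. Links, forks and joins rank their neighbours arbitrarily. A port of $\rho$ has capacity two and the list
\[
\text{link of the entering arc}\ >\ \rho\ >\ \text{link of the leaving arc}.
\]
The edge between a port and her resource is called her \emph{exit}.

\medskip
Let $R$ consist of the links and all agents $h_j,d_j$, and let $L$ be the set of all edges at links. The instance $I$ is bipartite, with $R$ and the resources on one side. All lists have length at most three, and those in $R$ have length two. All capacities are at most three, and they are at most two if every test contains only one symbol $\wedge$. A matching that contains $L$ saturates all links, forks, joins and ports, so it contains no exit.

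\begin{Lem}\label{tests}
Let $M\supseteq L$ be a matching of $I$.
\begin{enumerate}
\item[(i)] If a test is made true by a set $Z$ of ports belonging to pairwise different resources that are unmatched in $M$, then $M$ has a deviation.
\item[(ii)] If a deviation $F$ from $M$ contains the exit of a port of some test, then the ports whose exits are in $F$ make this test true.
\end{enumerate}
\end{Lem}

\begin{proof}
Say that an arc is \emph{kept} if both edges of its link are in $F$.

(i) We build $F$ by recursively visiting true subexpressions, starting with the test itself. At $\Phi_1\wedge\Phi_2$ we keep the two arcs leaving the fork and visit $\Phi_1$ and $\Phi_2$. At $[\rho]$ or $[\rho]\vee\Phi$ whose top port is in $Z$, we add the exit of this port and stop. At $[\rho]\vee\Phi$ whose top port is not in $Z$, we keep the arc leaving the port and visit $\Phi$, which is true.

No join is covered by $F$. Every covered link or fork has the same partners as in $M$. Every covered port has her first choice and one further partner. Every covered resource has one partner and had none in $M$. Since the recursion stops only at exits, $F\not\subseteq M$. So $F$ is a deviation.

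(ii) A link, fork or join is matched in $M$ to all of her neighbours, so $F$ contains all or none of her edges. A port covered by $F$ must retain her first choice, and must have exactly one of her other two neighbours. Consequently:
\begin{equation}\label{up}
\text{if an arc leaving a node is kept, then all arcs entering it are kept.}
\end{equation}
Let $z$ be a port whose exit is in $F$. The arc entering $z$ is kept and the arc leaving $z$ is not. Applying \eqref{up} along a path from the top to $z$, we see that the top fork is covered, so both of her arcs are kept. Applying its contrapositive along a path from $z$ to the bottom, we see that neither arc of the bottom join is kept.

It now suffices to show that a proper subexpression is true whenever its entering arc is kept and its leaving arc is not. We use induction. For $[\rho]$, the port must use her exit. For $[\rho]\vee\Phi$, either the port uses her exit, or her leaving arc is kept and the induction hypothesis applies to $\Phi$. For $\Phi_1\wedge\Phi_2$, all arcs of the fork are kept and no arc of the join is, so the hypothesis applies to both $\Phi_1$ and $\Phi_2$.
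\end{proof}

\begin{Lem}\label{safe}
The strong core of $I$ contains a matching that saturates $R$ if and only if the system has a safe choice.
\end{Lem}

\begin{proof}
Let $M$ be such a matching. Then $M\supseteq L$, so the free resources are unmatched. Agents $h_j$ and $d_j$ occupy three of the four places of $w_j$ and $w_j'$, so each tie gadget is matched to at most one resource. A group of size $m$ has only $m-1$ gadgets, so it contains an unmatched resource. Pick one from each group. By Lemma \ref{tests}(i), this choice is safe.

Conversely, take a safe choice. Let $M$ consist of $L$ and, for each group with picked resource $\rho_i$, the edges
\[
h_jw_j,\ h_jw_j'\quad(\text{all }j),\qquad w_j\rho_j,\ w_j'd_j\quad(j<i),\qquad w_j'\rho_{j+1},\ w_jd_j\quad(j\ge i).
\]
This matching saturates $R$, and the unmatched resources are exactly the available ones. Suppose that $F$ is a deviation from $M$.

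If $F$ covers $w_j$ or $w_j'$, then it covers their first choice $h_j$, who must retain both of them. So both are covered. The one who has $h_j$ and $d_j$ in $M$ must retain these two. As $d_j$ has capacity one, the other must retain $h_j$ and her resource. Thus $F\setminus M$ has no edge at $w_j$ or $w_j'$, and so it consists of exits.

A resource that is matched in $M$ prefers her partner to her port. Hence the exits in $F$ lead to available resources, and these are pairwise different because they have capacity one. By Lemma \ref{tests}(ii) some test is solvable, a contradiction.
\end{proof}

Combining Lemmas \ref{guard} and \ref{safe}, we obtain a polynomial time construction of an instance $I^R$ whose strong core is non-empty exactly when the system has a safe choice. With the triangle as the obstacle, $I^R$ is a fixtures instance with lists of length at most three. With the obstacle of Lemma \ref{obstacle}, it is a many-to-many instance with lists of length at most five. All added agents have capacity at most two.

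\subsection{Deciding the non-emptiness of the strong core}

\begin{Th}\label{sigma}
Deciding whether the strong core is non-empty is $\SP$-hard for capacities at most three, both for many-to-many instances with lists of length at most five and for fixtures instances with lists of length at most three.
\end{Th}

\begin{proof}
The following problem is $\SP$-complete \cite{Sto,Wra}: given a CNF formula $\varphi$ on variables $X\cup Y$, is there an assignment of $X$ that cannot be extended to a satisfying assignment of $\varphi$? We may assume that $\varphi$ has a clause and that no clause is empty.

We create a resource $\sigma_v$ for every variable $v$, a resource $\rho_\ell$ for every literal $\ell$, and a resource $\tau_t$ for every occurrence $t$ of a literal in a clause. The groups are $\{\rho_x,\rho_{\neg x}\}$ for $x\in X$, so a choice is an assignment of $X$, in which the picked literals are true. Let $v(\ell)$ be the variable of $\ell$. There is one test,
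\[
\Phi=\bigwedge_{\text{clauses }C}\Big(\bigvee_{t\in C}[\tau_t]\Big)\ \wedge\bigwedge_{\text{literals }\ell}\big([\sigma_{v(\ell)}]\vee\Psi_\ell\big),
\qquad
\Psi_\ell=[\rho_\ell]\wedge\!\!\bigwedge_{\substack{t\text{ occurrence}\\ \text{of }\neg\ell}}\!\![\tau_t],
\]
with disjunctions bracketed to the right and conjunctions bracketed arbitrarily. Each $\rho_\ell$ has one port, and each $\sigma_v$ and $\tau_t$ has two, so this is a system. We claim that $\Phi$ is solvable under a choice if and only if the corresponding assignment of $X$ extends to a satisfying assignment.

Given such an extension, put in $Z$ the port $[\sigma_{v(\ell)}]$ in the conjunct of each false literal $\ell$, all ports of $\Psi_\ell$ for each true literal $\ell$, and the port of one true occurrence in the conjunct of each clause. This makes $\Phi$ true and uses only available resources. The expressions $\Psi_\ell$ use $\tau_t$ only for false occurrences $t$, so no resource is used twice.

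Conversely, let $Z$ solve $\Phi$. Since $\sigma_v$ is used at most once, every variable has a literal $\ell$ for which $\Psi_\ell$ is true. Select one and set it to true. As $\rho_\ell$ is available, this assignment extends the given one. The conjunct of every clause has a port $[\tau_t]$ in $Z$. If the literal at $t$ were false, then its negation $\ell$ would be selected, and $\Psi_\ell$ would use $\tau_t$ a second time. So every clause is satisfied.

Hence a safe choice exists if and only if $\varphi$ is a yes-instance, and the instances $I^R$ give the theorem.
\end{proof}

\begin{Th}\label{np}
For capacities at most two, the problem is NP-hard for many-to-many instances with lists of length at most five and for fixtures instances with lists of length at most three.
\end{Th}

\begin{proof}
We reduce from satisfiability of a CNF formula with no empty clause. Create a resource $\tau_t$ for every occurrence $t$ of a literal, and let the occurrences in each clause form a group. For every variable $x$ that occurs with both signs, add the test
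\[
\Big(\bigvee_{t\text{ occurrence of }x}[\tau_t]\Big)\wedge\Big(\bigvee_{t\text{ occurrence of }\neg x}[\tau_t]\Big).
\]
A choice picks a literal from every clause, and it is safe exactly when it picks no two complementary literals. So a safe choice exists if and only if the formula is satisfiable. Every test has only one symbol $\wedge$, so all capacities in $I^R$ are at most two.
\end{proof}

\subsection{Checking the strong core property of a matching}

\begin{Th}\label{conp}
Checking whether a given matching is in the strong core is co-NP-complete for many-to-many instances with capacities at most three and lists of length at most three.
\end{Th}

\begin{proof}
Take the system of Theorem \ref{sigma} with $X=\emptyset$, its instance $I$, and the matching $L$. There are no groups, so all resources are unmatched and every edge outside $L$ is an exit. By Lemma \ref{tests}, $L$ has a deviation if and only if $\Phi$ is solvable, that is, if and only if $\varphi$ is satisfiable.
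\end{proof}

\section{Tractable cases}\label{sec:easy}

\subsection{Short preference lists}

\begin{Th}\label{four}
Every many-to-many instance with lists of length at most four has a strong core solution, and one can be found in polynomial time.
\end{Th}

\begin{proof}
Call a cycle $v_1\dots v_m$, $m\ge3$, a \emph{top cycle} if every $v_i$ has capacity two and ranks $v_{i+1}$ first. We can look for one by following first choices.

If there is a top cycle $C$, delete its agents, find a strong core solution $M'$ of the remaining instance recursively, and let $M=M'\cup E(C)$. If a deviation from $M$ covers $v_i$, then it contains $v_iv_{i+1}$. So it either avoids the agents of $C$, or contains $E(C)$ and no other edge at them. Removing $E(C)$ from it would leave a deviation from $M'$. Hence $M$ is in the strong core.

If there is no top cycle, compute a stable matching $M$ \cite{BB}. Suppose that it has a deviation $F$, and take the cycle of Lemma \ref{cycle}. Since $k(v_i)+2\le4$, every $v_i$ has capacity two, we have $F(v_i)=\{v_{i-1},v_{i+1}\}$, and $F(v_i)\triangle M(v_i)$ is her whole list. So $v_{i+1}$ is her first choice. This is a top cycle, a contradiction.
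\end{proof}

\subsection{Checking the strong core property for capacity two}

For capacities at most two, a connected deviation is a path or a cycle in which only certain pairs of edges may be consecutive. Finding paths with such restrictions is NP-complete in general \cite{Sze}. We show that for lexicographic preferences repeated vertices can always be removed. After this, the standard reduction from trails to matchings applies.

\begin{Th}\label{two}
For the stable fixtures problem with capacities at most two, it can be checked in polynomial time whether a given matching $M$ is in the strong core.
\end{Th}

\begin{proof}
Call a non-empty set of at most $k(v)$ edges at $v$ \emph{admissible} if $v$ weakly prefers the corresponding set of partners to $M(v)$. Call an edge at $v$ \emph{superior} for $v$ if she prefers it to all of her edges in $M$. A superior edge is not in $M$. Any set of at most $k(v)$ edges at $v$ that contains a superior edge is admissible, and an admissible set with no superior edge contains the best edge of $v$ in $M$.

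A \emph{pseudo-deviation} is an edge set $F\not\subseteq M$ together with, for each agent $v$, a partition of the edges of $F$ at $v$ into admissible \emph{blocks}, where agents of capacity one have at most one block. Deviations are exactly the pseudo-deviations in which every agent has at most one block.

We claim that a pseudo-deviation with the smallest total number of blocks is a deviation. Suppose that $v$ has at least two blocks, so $k(v)=2$. Her blocks are disjoint, so one of them contains a superior edge $e$. Split every agent into one copy for each of her blocks. This turns $F$ into disjoint paths and cycles. Start from the copy of $v$ at $e$, leave along $e$, and continue until a copy of $v$ or the end of a path is first reached. Retain only the traversed edges. At every agent other than $v$, they form a union of original blocks. At $v$ they are $e$ and at most one more edge, so they form one admissible block. Since $e\notin M$, we have a pseudo-deviation with fewer blocks. This proves the claim.

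To search for a pseudo-deviation, build a graph $H$ with a node $(e,v)$ for every edge $e$ and each end $v$ of $e$, and a node $\hat v$ for every agent of capacity one. Its edges are the following:
\begin{itemize}
\item the \emph{idle edge} between $(e,v)$ and $(e,w)$, for every $e=vw\in E$;
\item an edge between $(e,v)$ and $(e',v)$, if $k(v)=2$, $e\ne e'$ and $\{e,e'\}$ is admissible at $v$;
\item an edge between $(e,v)$ and $\hat v$, if $k(v)=1$ and $\{e\}$ is admissible at $v$.
\end{itemize}
The nodes $\hat v$ are \emph{optional}, and so are the nodes $(e,v)$ for which $k(v)=2$ and $\{e\}$ is admissible at $v$. All other nodes are \emph{mandatory}.

Given an ordinary matching of $H$ that covers the mandatory nodes, let $F$ consist of those $e$ whose idle edge is not used. The other edges of this matching and the uncovered nodes $(e,v)$ specify a partition into admissible blocks at every agent, with at most one block if her capacity is one. Conversely, every such partitioned edge set arises in this way. So $M$ has a deviation if and only if, for some $e\in E\setminus M$, the graph $H$ without the idle edge of $e$ has a matching that covers all mandatory nodes. For each $e$ this is decided by a maximum weight matching computation \cite{Edm}, where the weight of an edge is its number of mandatory ends.
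\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta\le2$, we can reduce all capacities to at most two without changing the set of matchings. So (c) follows from Theorems \ref{conp} and \ref{two}. Theorem \ref{two} also places non-emptiness in NP for $\kappa=2$, and the problem is always in $\SP$. The completeness statements in (a) and (b) now follow from Theorems \ref{sigma} and \ref{np}.

If $\kappa=1$, then a blocking pair is a deviation, so by Lemma \ref{cycle} the strong core is the set of stable matchings, and \cite{GS,IS} apply. Theorem \ref{four} covers the rest of (a).

It remains to treat fixtures instances with $\Delta\le2$, and we can treat each component separately. Bipartite components and components with unit capacities have been dealt with. In an odd cycle with an agent of capacity at least two, split this agent into two agents of capacity one, each with one of her edges. A stable matching of the resulting path is stable in the cycle, and it is in the strong core by Lemma \ref{cycle}.
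\end{proof}

\subsection{Finding a core solution}

We now allow arbitrary capacities and lists. Call an agent \emph{small} if her capacity is one and \emph{large} otherwise. A long trading cycle cannot be executed if it passes through a small agent. We therefore form trading cycles among the large agents only, and leave each member of a cycle free to take a better small partner later.

In Algorithm \ref{alg}, for a large agent $v$ who has a large neighbour, $s(v)$ denotes her best large neighbour. Since $s(v)$ also has a large neighbour, the map $s$ has a cycle $C$, possibly of length two. We write $E(C)=\{vs(v):v\in C\}$. Every agent whom $v$ prefers to $s(v)$ is small.

\begin{algorithm}[ht]
\caption{$\textsc{Core}(I)$}\label{alg}
\begin{algorithmic}
\If{no edge joins two large agents}
  \State \Return a stable matching of $I$ with all capacities set to one
\EndIf
\State Find a cycle $C$ of $s$. Let $r=1$ if $|C|=2$, and $r=2$ otherwise.
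\If{$k(v)>r$ for every $v\in C$} \Comment{Case 1}
  \State Form $I'$ by deleting $E(C)$ and decreasing the capacities on $C$ by $r$.
  \State $M':=\textsc{Core}(I')$
  \State \Return $M'\cup E(C)$
\Else \Comment{Case 2}
  \State Form $I'$ by setting the capacities on $C$ to one and deleting
  \State \quad every edge $vu$ with $v\in C$ and $s(v)\ge_v u$.
  \State $M':=\textsc{Core}(I')$
  \State \Return $M'\cup\{vs(v):v\in C,\ M'(v)=\emptyset\}$
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{Th}\label{core}
The core of every many-to-many instance with lexicographic preferences is non-empty, and Algorithm \ref{alg} finds a matching in it in polynomial time.
\end{Th}

\begin{proof}
In both cases $I'$ is bipartite, has positive capacities and contains no edge of $E(C)$. So there are at most $|E|$ recursive calls, and the last one is solved by the Gale--Shapley algorithm \cite{GS}. The output $M$ is a matching. This is clear in Case 1. In Case 2 an agent $v\in C$ receives either one edge of $M'$ or the edge $vs(v)$, and possibly the edge from her predecessor on $C$, so she has at most $2\le k(v)$ edges.

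We prove by induction on $|E|$ that $M$ is in the core. Suppose that $F$ is a strict deviation from $M$. We use the following observation.
\begin{quote}
$(*)$ If the best partner $u$ of an agent $v$ in $F$ is small, then $\{uv\}$ is a strict deviation from $M$.
\end{quote}
Indeed, $F(u)=\{v\}\succ_u M(u)$, so $uv\notin M$. Since $u$ is at least as good for $v$ as every agent of $M(v)$, she is strictly better than all of them.

Suppose first that no edge joins two large agents. Then $F$ covers an agent all of whose partners in $F$ are small: take a large covered agent if there is one, and any covered agent otherwise. By $(*)$, $M$ has a blocking pair in the instance with unit capacities, a contradiction.

Now suppose that the algorithm found a cycle $C$. In both cases $M'\subseteq M$, the agents outside $C$ have the same partners in $M$ and $M'$, and every $v\in C$ has a partner in $M$ who is at least as good as $s(v)$. By induction, $M'$ has no strict deviation in $I'$. Therefore $F$ covers an agent of $C$.

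Let $v\in C$ be covered by $F$, and let $u$ be her best partner in $F$. Then $u\ge_v s(v)$. If $u>_v s(v)$, then $u$ is small, and by $(*)$ the set $\{uv\}$ is a strict deviation from $M$. The edge $uv$ is present in $I'$ in both cases, and $M'\subseteq M$. So $\{uv\}$ is also a strict deviation from $M'$ in $I'$, which is impossible. Hence $u=s(v)$, and $s(v)$ is covered too. Going around the cycle, we find that $E(C)\subseteq F$ and that $s(v)$ is the best partner in $F$ of every $v\in C$.

In Case 1, both $F$ and $M$ contain $E(C)$. Removing these common edges preserves all comparisons, so $F\setminus E(C)$ is a strict deviation from $M'$ in $I'$, a contradiction.

In Case 2 we have $r=2$, since large agents have capacity greater than one, and some $v_0\in C$ has capacity two. No agent $v\in C$ has a partner in $M$ better than $s(v)$, since otherwise she would be worse off in $F$. But in $I'$ she is adjacent only to agents better than $s(v)$. So all agents of $C$ are unmatched in $M'$, and thus $E(C)\subseteq M$. The two edges of $C$ at $v_0$ fill her capacity both in $M$ and in $F$. Hence $F(v_0)=M(v_0)$, and $F$ is not a strict deviation.
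\end{proof}

It is pointed out in \cite{BC} that a core solution can be inefficient. This can always be avoided.

\begin{Cor}\label{po}
Every many-to-many instance with lexicographic preferences has a Pareto-optimal matching in the core.
\end{Cor}

\begin{proof}
Let $M$ be in the core, and let $M^*$ be a Pareto-optimal matching that every agent weakly prefers to $M$. A strict deviation from $M^*$ would also be a strict deviation from $M$.
\end{proof}

\section*{Final notes}

For lexicographic many-to-many markets the two core notions behave very differently. A core solution always exists and is easy to find, while the existence of a strong core solution is $\SP$-complete as soon as capacity three and lists of length five are allowed. The hardness results carry over to every preference domain that contains the lexicographic one, such as additive preferences. Theorem \ref{core} does not extend to one-sided markets, as the triangle of Section \ref{sec:empty} shows.

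Two questions remain. The proof of Corollary \ref{po} does not give an efficient algorithm, and we do not know whether a Pareto-optimal core solution can be found in polynomial time. We have also not determined the complexity of deciding the non-emptiness of the (weak) core for the stable fixtures problem.

\begin{thebibliography}{99}

\bibitem{BB} M. Ba\"iou and M. Balinski. Many-to-many matching: stable polyandrous polygamy (or polygamous polyandry). \emph{Discrete Applied Mathematics}, 101:1--12, 2000.

\bibitem{BC} P. Bir\'o and G. Cs\'aji. Strong core and Pareto-optimal solutions for the multiple partners matching problem under lexicographic preferences. arXiv:2202.05484, 2022. Journal version: Strong core and Pareto-optimality in the multiple partners matching problem under lexicographic preference domains. \emph{Games and Economic Behavior}, 145:217--238, 2024.

\bibitem{BKPW} P. Bir\'o, W. Kern, D. Paulusma and P. Wojuteczky. The stable fixtures problem with payments. \emph{Games and Economic Behavior}, 108:245--268, 2018.

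\bibitem{Blair} C. Blair. The lattice structure of the set of stable matchings with multiple partners. \emph{Mathematics of Operations Research}, 13:619--628, 1988.

\bibitem{CKM} G. Cs\'aji, T. Kir\'aly and Z. M\'esz\'aros-Karkus. The NTU partitioned matching game for international kidney exchange programs. arXiv:2409.01452.

\bibitem{Edm} J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{IS} R. W. Irving and S. Scott. The stable fixtures problem: a many-to-many extension of stable roommates. \emph{Discrete Applied Mathematics}, 155:2118--2129, 2007.

\bibitem{KU} H. Konishi and M. U. \"Unver. Credible group stability in many-to-many matching problems. \emph{Journal of Economic Theory}, 129:57--80, 2006.

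\bibitem{Roth} A. E. Roth. Stability and polarization of interests in job matching. \emph{Econometrica}, 52:47--57, 1984.

\bibitem{SS} L. Shapley and H. Scarf. On cores and indivisibility. \emph{Journal of Mathematical Economics}, 1:23--37, 1974.

\bibitem{Sot} M. Sotomayor. Three remarks on the many-to-many stable matching problem. \emph{Mathematical Social Sciences}, 38:55--70, 1999.

\bibitem{Sto} L. J. Stockmeyer. The polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3:1--22, 1976.

\bibitem{Sze} S. Szeider. Finding paths in graphs avoiding forbidden transitions. \emph{Discrete Applied Mathematics}, 126:261--273, 2003.

\bibitem{Woe} G. J. Woeginger. A hardness result for core stability in additive hedonic games. \emph{Mathematical Social Sciences}, 65:101--104, 2013.

\bibitem{Wra} C. Wrathall. Complete sets and the polynomial-time hierarchy. \emph{Theoretical Computer Science}, 3:23--33, 1976.

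\end{thebibliography}

\end{document}
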